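# A short proof of Touzet's uniformization theorem for foliations with pseudo-effective conormal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Touzet proved that a codimension one foliation with pseudo-effective conormal bundle on a compact Kähler manifold carries a canonical transverse metric of constant non-positive curvature. We give a short proof. We solve only the trace of the curvature equation, by minimizing a convex functional. One integral identity then shows that the solution satisfies the whole equation. Integrability and holonomy invariance are consequences of the argument, and pseudo-effectivity can be weakened to two numerical inequalities.

## 1. Statements and previous work

### Notation

Let $X$ be a compact connected Kähler manifold of dimension $n$, with Kähler form $\theta$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Braces denote cohomology classes, and $[N]$ is the current of integration on a real divisor $N$, whose support is $|N|$.

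Let $L$ be a holomorphic line bundle and let
$$0\ne\omega\in H^0(X,\Omega^1_X\otimes L^{-1}).$$
The main example is the form defining a possibly singular codimension one foliation $\mathcal F$, with $L=N^*_{\mathcal F}$. We do not assume that $\omega$ is integrable.

In a local holomorphic frame $e$ of $L$, we regard $\omega$ as a holomorphic $1$-form. A singular Hermitian metric on $L$ is described by its *weight* $\varphi=-\log\|e\|^2$. The current $dd^c\varphi\in c_1(L)$ and the semipositive form
$$\eta_\varphi=i\,e^{\varphi}\,\omega\wedge\bar\omega$$
do not depend on the frame. Note that $\eta_\varphi\wedge\omega=0$ and $\eta_\varphi\wedge\eta_\varphi=0$.

Every closed positive current $T\in c_1(L)$ is $dd^c\varphi$ for a plurisubharmonic (psh) weight $\varphi$, unique up to an additive constant. The current $T$ is *invariant* if $T\wedge\omega=0$. It has *minimal singularities* if $\varphi'-\varphi$ is bounded above for every psh weight $\varphi'$ on $L$.

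### The theorem

**Theorem 1** (Touzet [T1, Théorème 1]; see also [T2, Theorem 3.1]). *Suppose that $L$ is pseudo-effective, with divisorial Zariski decomposition $c_1(L)=\{N\}+Z$. Put $\varepsilon=0$ if $Z=0$, and $\varepsilon=1$ otherwise. There is a unique closed positive current $T\in c_1(L)$ admitting a weight $\varphi$ such that*
$$T=dd^c\varphi=[N]+\varepsilon\,\eta_\varphi. \tag{1}$$
*This current is invariant, has minimal singularities, and is smooth outside $|N|$. The form $\omega$ is integrable. Outside $|N|$ and the zeros of $\omega$, the form $\eta_\varphi$ defines a holonomy invariant transverse metric of constant curvature $-2\pi\varepsilon$.*

Touzet writes (1) as $T=[N]+\varepsilon\eta_T$. When $Z\neq0$, his $\eta_T$ is $\eta_\varphi$, with the additive constant in $\varphi$ fixed by $\{\eta_\varphi\}=Z$. Equation (1) forces this normalization, so the two formulations agree.

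### The known proof

The existence proof in [T1] has four stages.

1. Demailly's theorem [D1] gives $d\omega=-\partial\varphi\wedge\omega$ for every psh weight, however singular. Hence every $\eta_\varphi$ is closed and every closed positive current in $c_1(L)$ is invariant.
2. The Siu decomposition, products of invariant currents and the Hodge index theorem show that $Z$ is proportional to $\{\eta_\varphi\}$.
3. This defines a self-map $R\mapsto\eta_{R+[N]}$ of the set of closed positive currents in $Z$. Compactness properties of psh functions are used to prove that it is weakly continuous.
4. The Schauder–Tychonoff theorem gives a fixed point.

To my knowledge this is the only proof in the literature. The later papers [T2] and [PRT] build on it.

### What is new

The proof below needs none of these four stages. It establishes the following more general statement, in which $L$ is not assumed pseudo-effective.

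**Theorem 2.** *Let $N=\sum\lambda_kD_k$ be any effective real divisor, with the $D_k$ distinct primes and $\lambda_k>0$. Put $Z=c_1(L)-\{N\}$, and assume*
$$Z\cdot\{\theta\}^{n-1}\ge0,\qquad Z^2\cdot\{\theta\}^{n-2}\ge0, \tag{2}$$
*the second condition being omitted if $n=1$. Put $\varepsilon=0$ if $Z=0$, and $\varepsilon=1$ otherwise.*

*Then there is a unique closed positive current $T\in c_1(L)$ with a weight $\varphi$ satisfying (1). It is invariant. If $g_k$ is a local equation of $D_k$, then $\varphi-\sum\lambda_k\log|g_k|^2$ is of class $C^2$. Outside $|N|$, the weight $\varphi$ is smooth and*
$$d\omega+\partial\varphi\wedge\omega=0. \tag{3}$$

The only analytic tools quoted in the proof of Theorem 2 are textbook facts about Sobolev spaces and the linear Laplace equation [A, GT]. To deduce Theorem 1 we use the basic properties of the Zariski decomposition and one standard fact on products of currents. These are stated in Section 4. They do not involve foliations, and they are also used in [T1]. No result of [T1] or [D1] is used.

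The ideas have classical sources.

- The scalar equation of Lemma 3 is that of Kazdan and Warner [KW]. It also governs abelian vortices [Br]; see [M] for a variational treatment.
- Solving a trace equation and then removing the trace-free part by a Chern number identity is the method of Hermitian–Einstein theory. For $N=0$, our scalar equation is the Hitchin–Simpson equation [H, S] for a diagonal metric on the Higgs bundle $L\oplus\mathcal O_X$ with field $\omega$.
- Lemma 4 is the elementary computation behind [D1]. We need it only for $C^2$ weights.

The contribution here is to combine these ideas into a direct proof that allows any $N$, with real coefficients and arbitrary singularities.

## 2. Two lemmas

Let $A$ be a real $(1,1)$-form with eigenvalues $a_1,\dots,a_n$ relative to $\theta$. Put $\operatorname{tr}A=\sum a_j$ and $|A|^2=\sum a_j^2$. Diagonalizing $A$ at a point gives
$$A\wedge\theta^{n-1}=\frac{\operatorname{tr}A}{n}\,\theta^n,\qquad 
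A^2\wedge\theta^{n-2}=\frac{(\operatorname{tr}A)^2-|A|^2}{n(n-1)}\,\theta^n\quad(n\geq 2). \tag{4}$$

Functions are integrated against $\theta^n$. The operator $\Delta=\operatorname{tr}dd^c$ is a positive constant multiple of the Laplace–Beltrami operator. We scale the gradient so that $\int v\,\Delta v=-\int|\nabla v|^2$.

We recall linear elliptic regularity for $v\in L^1(X)$. If $\Delta v$ is bounded, then $v\in W^{2,p}$ for all finite $p$, and so $v\in C^1$. If $\Delta v\in C^{m,\gamma}$ on an open set, with $0<\gamma<1$, then $v\in C^{m+2,\gamma}$ there.

**Lemma 3.** *Let $c>0$, and let $f\ge0$ be a Hölder continuous function on $X$ with $\log f\in L^1$. Then there is $u\in C^2(X)$ such that*
$$\Delta u=fe^u-c.$$
*It is smooth on every open set where $f$ is smooth.*

*Proof.* For $u\in W^{1,2}(X)$, put
$$J(u)=\int\Big(\tfrac12|\nabla u|^2+fe^u-cu\Big)\in(-\infty,+\infty].$$
Then $J(0)<\infty$. There is a constant $C$ with $e^t-ct\ge c|t|-C$ for all real $t$. Taking $t=u+\log f$ gives
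$$fe^u-cu\ \ge\ c|u|-2c|\log f|-C.$$
Hence $J(u)\ge\frac12\|\nabla u\|_{L^2}^2+c\|u\|_{L^1}-C'$.

By the Poincaré inequality, a minimizing sequence is bounded in $W^{1,2}$. By Rellich's theorem, a subsequence converges weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. Its limit $u$ minimizes $J$, by Fatou's lemma and the weak lower semicontinuity of $\|\nabla u\|_{L^2}$.

In particular $fe^u\in L^1$. We may therefore differentiate $J(u+sv)$ at $s=0$ for smooth $v$, which gives the equation in the sense of distributions.

Since $\Delta u\ge-c$, Green's formula with a nonnegative Green function shows that $u$ is bounded above. Thus $\Delta u=fe^u-c$ is bounded, so $u\in C^1$. Then $\Delta u$ is Hölder continuous, so $u\in C^2$. Iterating gives smoothness where $f$ is smooth. ∎

**Lemma 4.** *On an open subset of $X$, let $\omega$ be a holomorphic $1$-form and $\varphi$ a real $C^2$ function. Put $\tau=d\omega+\partial\varphi\wedge\omega$. Then*
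$$dd^c\eta_\varphi=dd^c\varphi\wedge\eta_\varphi+\frac1{2\pi}\,e^\varphi\,\tau\wedge\bar\tau .$$

*Proof.* We have $\bar\partial(e^\varphi\omega\wedge\bar\omega)=-e^\varphi\omega\wedge\bar\tau$. Also $\partial(e^\varphi\omega)=e^\varphi\tau$ and $\partial\bar\tau=\partial\bar\partial\varphi\wedge\bar\omega$. Hence
$$\partial\bar\partial(e^\varphi\omega\wedge\bar\omega)=-e^\varphi\,\tau\wedge\bar\tau+e^\varphi\,\partial\bar\partial\varphi\wedge\omega\wedge\bar\omega .$$
Multiply by $i^2/2\pi$. ∎

Since $\tau$ has type $(2,0)$, the form $\tau\wedge\bar\tau\wedge\theta^{n-2}$ is a positive constant multiple of $|\tau|^2\theta^n$.

## 3. Proof of Theorem 2

### Step 1. Solve the trace of the equation

Choose a smooth weight $\phi$ on $L$. For each $k$, choose a section $s_k$ of $\mathcal O(D_k)$ with divisor $D_k$, and a smooth Hermitian metric on $\mathcal O(D_k)$. By the Poincaré–Lelong formula, the weight $\varphi_0=\phi+\sum\lambda_k\log\|s_k\|^2$ satisfies
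$$dd^c\varphi_0=[N]+S_0,$$
where $S_0$ is a smooth closed form in the class $Z$.

Let $c$ be the mean value of $\operatorname{tr}S_0$. By (2) and (4), $c\ge0$. After adding to $\phi$ a solution $v$ of $\Delta v=c-\operatorname{tr}S_0$, we may assume that $\operatorname{tr}S_0=c$.

For now, define $\varepsilon=0$ if $c=0$ and $\varepsilon=1$ if $c>0$. Step 3 will show that this agrees with the definition in the theorem.

The function $f=\operatorname{tr}\eta_{\varphi_0}$ is locally a smooth positive multiple of $|\omega|^2\prod|g_k|^{2\lambda_k}$. So $f$ is Hölder continuous and $\log f\in L^1$. If $c>0$, let $u$ be given by Lemma 3. If $c=0$, let $u=0$. Put
$$\varphi=\varphi_0+u,\qquad S=S_0+dd^cu,\qquad \eta=\eta_\varphi .$$
The forms $S$ and $\eta$ are continuous on $X$, the weight $\varphi$ is smooth outside $|N|$, and
$$dd^c\varphi=[N]+S,\qquad \operatorname{tr}(S-\varepsilon\eta)=0. \tag{5}$$
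Locally we have
$$\varphi=\psi+\sum\lambda_k\log|g_k|^2,\qquad \psi\in C^2,\quad dd^c\psi=S. \tag{6}$$

If $n=1$, then (5) is already (1), and $c=0$ exactly when $Z=0$. Invariance and (3) then hold for degree reasons. We therefore assume $n\ge2$ in Steps 2–4.

### Step 2. A positive measure

We claim that the current
$$\mu=(dd^c\eta-S\wedge\eta)\wedge\theta^{n-2}$$
is a positive measure on $X$.

This is a local question. With the notation of (6), put $\varphi_\delta=\psi+\sum\lambda_k\log(|g_k|^2+\delta)$ for $\delta>0$. This function is $C^2$. It satisfies $dd^c\varphi_\delta\ge S$, because each $\log(|g_k|^2+\delta)$ is psh. Lemma 4 gives
$$(dd^c\eta_{\varphi_\delta}-S\wedge\eta_{\varphi_\delta})\wedge\theta^{n-2}\ge0.$$
As $\delta\to0$, the forms $\eta_{\varphi_\delta}$ converge to $\eta$ locally uniformly. This proves the claim.

Since $\theta$ is closed, the total mass of $\mu$ is
$$\mu(X)=-\int_XS\wedge\eta\wedge\theta^{n-2}. \tag{7}$$

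### Step 3. The trace equation implies the full equation

We compute $\int_X(S-\varepsilon\eta)^2\wedge\theta^{n-2}$ in two ways.

First, approximating $u$ in $C^2$ by smooth functions shows that $\int_XS^2\wedge\theta^{n-2}=Z^2\cdot\{\theta\}^{n-2}$. Since $\eta\wedge\eta=0$, equation (7) shows that our integral equals $Z^2\cdot\{\theta\}^{n-2}+2\varepsilon\mu(X)$.

Second, $S-\varepsilon\eta$ is trace-free. By (4), the integral equals $-\frac1{n(n-1)}\int_X|S-\varepsilon\eta|^2\,\theta^n$. Therefore
$$\boxed{\ \frac1{n(n-1)}\int_X|S-\varepsilon\eta|^2\,\theta^n\;+\;2\varepsilon\,\mu(X)\;+\;Z^2\cdot\{\theta\}^{n-2}\;=\;0.\ }$$

All three terms are nonnegative, by Step 2 and (2). Hence $S=\varepsilon\eta$. By (5), the current $T=dd^c\varphi$ equals $[N]+\varepsilon\eta$. It is therefore positive and solves (1).

If $c=0$, then $S=0$ and so $Z=0$. Conversely, $Z=0$ implies $c=0$. Thus $\varepsilon$ is as in the statement.

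### Step 4. Invariance

We now have $S\wedge\eta=\varepsilon\,\eta\wedge\eta=0$. By (7), the positive measure $\mu$ vanishes. Outside $|N|$, Lemma 4 gives
$$\mu=\frac1{2\pi}e^\varphi\,\tau\wedge\bar\tau\wedge\theta^{n-2}.$$
So $\tau=0$ there, which is (3).

By (6), equation (3) reads
$$\sum_k\lambda_k\frac{dg_k}{g_k}\wedge\omega=-d\omega-\partial\psi\wedge\omega .$$
The right side is locally bounded across $|N|$. Hence $dg_k\wedge\omega$ vanishes at every point of $D_k$ that lies on no other $D_j$. It follows that $\omega$ pulls back to zero on the smooth part of $D_k$, that is, $[D_k]\wedge\omega=0$. Since also $\eta\wedge\omega=0$, we obtain $T\wedge\omega=0$.

### Step 5. Uniqueness

If $\varepsilon=0$, equation (1) says that $T=[N]$. Suppose that $\varepsilon=1$, and let $\varphi'$ be another psh weight solving (1). Then $w=\varphi'-\varphi$ is a global $L^1$ function, and
$$\Delta w=\operatorname{tr}\eta_{\varphi'}-\operatorname{tr}\eta=(e^w-1)\operatorname{tr}\eta .$$
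The middle expression is bounded, because psh functions are locally bounded above. So $w\in W^{2,2}$, and integration by parts gives
$$\int|\nabla w|^2+\int w\,(e^w-1)\operatorname{tr}\eta=0 .$$
Both integrands are nonnegative, and $\operatorname{tr}\eta>0$ almost everywhere. Hence $w=0$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

We use the following general facts. The first two are the basic properties of Boucksom's decomposition $\alpha=\{N\}+Z$ of a pseudo-effective class [Bo, §§2.7 and 3].

**(a)** The negative part $N$ is an effective real divisor, and every closed positive current $T'\in\alpha$ satisfies $T'\ge[N]$.

**(b)** The class $Z$ is nef in codimension one. That is, for every $\delta>0$, the class $Z+\delta\{\theta\}$ contains a closed positive current $P_\delta$ that is smooth outside an analytic set of codimension at least $2$.

**(c)** If a closed positive $(1,1)$-current $P$ is smooth outside an analytic set of codimension at least $2$, then $P\wedge P$ is a well-defined closed positive current in the class $\{P\}^2$. See [D2, Chapter III, §4] or [Bo, §2.6].

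**Existence and uniqueness.** By (b) and (c), for $j=1,2$ with $j\le n$,
$$(Z+\delta\{\theta\})^j\cdot\{\theta\}^{n-j}=\int_XP_\delta^{\,j}\wedge\theta^{n-j}\ge0.$$
Letting $\delta\to0$ gives (2). Theorem 2 now gives the existence, uniqueness and invariance of $T$, and its smoothness outside $|N|$.

**Minimal singularities.** Let $\varphi'$ be any psh weight on $L$. By (a), the local function $\varphi'-\sum\lambda_k\log|g_k|^2$ agrees almost everywhere with a psh function, so it is locally bounded above. By (6) and compactness, $\varphi'-\varphi$ is bounded above on $X$.

**The transverse metric.** Equation (3) gives $\omega\wedge d\omega=0$ outside $|N|$, hence everywhere. Consider a point outside $|N|$ where $\omega\ne0$. By the Frobenius theorem, we can choose the frame of $L$ near this point so that $\omega=dz$, for a holomorphic coordinate $z$.

Then (3) becomes $\partial\varphi\wedge dz=0$. Since $\varphi$ is real, it depends only on $z$. Thus the global form $\eta_\varphi=ie^{\varphi}dz\wedge d\bar z$ defines a holonomy invariant transverse metric $2e^\varphi|dz|^2$. Equation (1) becomes
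$$\varphi_{z\bar z}=2\pi\varepsilon\,e^\varphi .$$
The Gaussian curvature of the metric is therefore $-e^{-\varphi}\varphi_{z\bar z}=-2\pi\varepsilon$. ∎

**Remark.** The main numerical properties of $Z$, which [T1] establishes before constructing the metric, now follow from the construction. Let $u_j$ be smooth functions tending to $u$ in $C^2$. The smooth forms $S_0+dd^cu_j\in Z$ converge uniformly to $\varepsilon\eta$. This limit is semipositive, has square zero, and vanishes at every point of $|N|$. Hence $Z$ is nef, $Z^2=0$, and $Z\cdot\{D_k\}=0$ for every $k$.

## References

[A] T. Aubin, *Some Nonlinear Problems in Riemannian Geometry*, Springer, 1998.

[Bo] S. Boucksom, Divisorial Zariski decompositions on compact complex manifolds, *Ann. Sci. École Norm. Sup.* (4) 37 (2004), 45–76; arXiv:math/0204336.

[Br] S. Bradlow, Vortices in holomorphic line bundles over closed Kähler manifolds, *Comm. Math. Phys.* 135 (1990), 1–17.

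[D1] J.-P. Demailly, On the Frobenius integrability of certain holomorphic $p$-forms, in *Complex Geometry (Göttingen, 2000)*, Springer, 2002, 93–98; arXiv:math/0004067.

[D2] J.-P. Demailly, *Complex Analytic and Differential Geometry*, open content book, Institut Fourier, 2012.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] N. Hitchin, The self-duality equations on a Riemann surface, *Proc. London Math. Soc.* (3) 55 (1987), 59–126.

[KW] J. Kazdan and F. Warner, Curvature functions for compact 2-manifolds, *Ann. of Math.* 99 (1974), 14–47.

[M] N. Miyatake, Generalized Kazdan–Warner equations associated with a linear action of a torus on a complex vector space, arXiv:2002.09141.

[PRT] J. V. Pereira, E. Rousseau and F. Touzet, Numerically nonspecial varieties, *Compos. Math.* 158 (2022); arXiv:2106.12275.

[S] C. Simpson, Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization, *J. Amer. Math. Soc.* 1 (1988), 867–918.

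[T1] F. Touzet, Uniformisation de l'espace des feuilles de certains feuilletages de codimension un, *Bull. Braz. Math. Soc.* 44 (2013), 351–391; arXiv:1103.4626.

[T2] F. Touzet, On the structure of codimension 1 foliations with pseudoeffective conormal bundle, in *Foliation Theory in Algebraic Geometry*, Simons Symposia, Springer, 2016, 157–216; arXiv:1404.6985.
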